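# A short proof of the Shearer and Sokal zero-free regions for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bencs and Buys proved that the independence polynomial of a hypergraph of maximum degree at most $\Delta$ has no zeros in Shearer's disk, and none in a fixed neighbourhood of the interval $(0,\lambda_c(\Delta))$. We give a short, self-contained proof of both theorems. The main idea is to keep all complex occupation probabilities in a Stolz region $|q|+c|1-q|<1$. This region is closed under multiplication by the triangle inequality, which handles edges of every size. The threshold $\lambda_c(\Delta)$ then comes from one application of the AM–GM inequality. The method also gives an explicit multivariate zero-free sector whose angle does not depend on $\Delta$.

## 1. Introduction

A hypergraph $H=(V,E)$ consists of a finite set $V$ and a set $E$ of nonempty subsets of $V$, called edges. The degree of a vertex is the number of edges containing it. A set $I\subseteq V$ is *independent* if it contains no edge. For $\boldsymbol\lambda\in\mathbb C^V$, put
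$$
Z_H(\boldsymbol\lambda)=\sum_{I\text{ independent}}\ \prod_{v\in I}\lambda_v .
$$
We write $Z_H(\lambda)$ when every $\lambda_v$ equals $\lambda$. Throughout, $d=\Delta-1$ and
$$
\lambda_s=\frac{d^d}{(d+1)^{d+1}},\qquad \lambda_c=\frac{d^d}{(d-1)^{d+1}} .
$$

We prove the two main theorems of Bencs and Buys [1, Theorems 1.1 and 1.2]. Neither restricts the sizes of the edges.

**Theorem A.** *Let $\Delta\ge2$. If $H$ has maximum degree at most $\Delta$ and $|\lambda_v|\le\lambda_s$ for all $v$, then $Z_H(\boldsymbol\lambda)\neq0$.*

**Theorem B.** *Let $\Delta\ge3$. There is an open set $U\subseteq\mathbb C$ containing $[0,\lambda_c)$ such that $Z_H(\lambda)\ne0$ for every $\lambda\in U$ and every hypergraph $H$ of maximum degree at most $\Delta$.*

### Previous work

For graphs, Theorem A is due to Shearer [12]; see also Scott and Sokal [10]. For graphs, Theorem B was conjectured by Sokal and proved by Peters and Regts [8]. These papers also show that both constants are optimal. Other proofs of the graph case of Theorem B were given by Shao and Sun [11] and by Bencs, Csikvári, Srivastava and Vondrák [2]. Peters, Regts and Reppekus [9] recently derived zero-freeness for graph families from a strong form of correlation decay.

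For hypergraphs, Galvin, McKinley, Perkins, Sarantis and Tetali [3] proved Theorem A with the smaller radius $\Delta^\Delta/(\Delta+1)^{\Delta+1}$. Bencs and Buys [1] then proved Theorems A and B. Neumann [7] reproved Theorem A in a framework for multi-body interactions.

Theorem B is the harder result, and the proof in [1] is the only one I know of. In the arXiv version it has the following steps.

1. A self-avoiding-walk hypertree and a divisibility theorem reduce the problem to linear hypertrees.
2. A three-parameter region is constructed, and the Grace–Walsh–Szegő theorem shows that a translate of it is log-convex.
3. A boundary expansion and a case analysis show that a Möbius image of the region is closed under multiplication.
4. A contraction estimate and further boundary estimates show that the region is invariant.
5. The resulting constraints on the parameters are reconciled. The degrees $\Delta=3,4$ require separate computer-assisted calculations.

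### What is new

We replace step 1 by a direct induction on edges. We replace steps 2–5 by a different choice of region, for which closure under multiplication takes one line and invariance reduces to AM–GM. All degrees are treated together. The only tools are elementary trigonometry and the triangle, Cauchy–Schwarz and AM–GM inequalities. No result from the references is used.

Sections 2 and 3 contain the complete proofs of Theorems A and B. Section 4, which is not needed for them, tracks the constants and obtains the following strengthening of Theorem B.

**Theorem C.** *Let $\Delta\ge3$ and $0<\delta<1$. If $H$ has maximum degree at most $\Delta$ and*
$$
0<|\lambda_v|\le(1-\delta)\lambda_c,\qquad |\arg\lambda_v|\le\tfrac18\,\delta^{3/2}\qquad\text{for all }v,
$$
*then $Z_H(\boldsymbol\lambda)\neq0$.*

We do not treat the further results of [1] on uniform hypertrees and on the limit $\Delta\to\infty$.

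### Sources of the ideas

The recursion behind Lemma 1 is the hypergraph form, due to Liu and Lu [5], of the recursion in [10, 13]. Edge deletion is used in [3]. The idea of trapping occupation probabilities in a set closed under multiplication is from [1], as is the disk estimate for Theorem A.

Stolz regions are classical, and their closure under multiplication is well known. Their use here was suggested by the potential $\operatorname{arcsinh}\sqrt R$ from correlation decay proofs for real parameters [4, 5, 6]. The link is the identity $|1+R|-|R|=\cos(2\operatorname{Im}w)$ for $R=\sinh^2w$. The potential does not appear in the proof.

## 2. Adding one edge at a time

Let $S\subseteq\mathbb C$. Call $\lambda\in\mathbb C$ *admissible for $S$* if, for all $q_1,\dots,q_d\in S$, the number
$$
R=\lambda(1-q_1)\cdots(1-q_d)
$$
satisfies $R\neq-1$ and $R/(1+R)\in S$.

**Lemma 1.** *Let $S$ be closed under multiplication, with $0\in S$ and $1\notin S$. If $H$ has maximum degree at most $d+1$ and every $\lambda_v$ is admissible for $S$, then $Z_H(\boldsymbol\lambda)\ne0$.*

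*Proof.* For $F\subseteq E$ and $A\subseteq V$, let $Z(F,A)$ be the sum of $\prod_{v\in I}\lambda_v$ over all $I$ with $A\subseteq I\subseteq V$ that contain no edge of $F$. Write $X+x$ for $X\cup\{x\}$. Discarding the sets $I$ that contain an edge $e$ gives
$$
Z(F+e,A)=Z(F,A)-Z(F,A\cup e).\tag{1}
$$

**Claim.** *If $e\in E\setminus F$ and $e\not\subseteq A$, then $Z(F+e,A)=(1-q)\,Z(F,A)$ for some $q\in S$.*

The Claim implies the lemma. Admissibility with all $q_j=0$ gives $\lambda_v\ne-1$, so $Z(\emptyset,\emptyset)=\prod_v(1+\lambda_v)\neq0$. Now add the edges of $E$ one at a time. Each multiplies the sum by a factor $1-q\ne0$, and we end at $Z(E,\emptyset)=Z_H(\boldsymbol\lambda)$.

We prove the Claim by induction on $|F|$. Fix $F$ and $e$. By (1), we need $Z(F,A\cup e)\in S\cdot Z(F,A)$. We can add the vertices of the nonempty set $e\setminus A$ to $A$ one at a time, and $S$ is closed under multiplication. So it suffices to prove
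$$
Z(F,A+v)\in S\cdot Z(F,A)\qquad\text{for all }A\subseteq V\text{ and }v\in e\setminus A.\tag{2}
$$

Put $B=A+v$. If $B$ contains an edge of $F$, then $Z(F,B)=0$, and (2) holds because $0\in S$. Assume that it contains none.

Let $F_0$ be the set of edges of $F$ that avoid $v$. The map $I\mapsto I+v$ is a bijection from the sets counted by $Z(F,A)$ that avoid $v$ to the sets counted by $Z(F_0,B)$. Hence
$$
Z(F_0,B)=\lambda_v\bigl(Z(F,A)-Z(F,B)\bigr).
$$

Since $v\in e$ and $e\notin F$, the set $F\setminus F_0$ has at most $d$ edges. None of them is contained in $B$. Add them to $F_0$ one at a time. Each is added to a proper subset of $F$, so the induction hypothesis gives
$$
Z(F,B)=(1-q_1)\cdots(1-q_d)\,Z(F_0,B)
$$
with $q_j\in S$, where any unused $q_j$ is $0$. (If $F=\emptyset$, no edge is added, so this also covers the base case.)

Put $R=\lambda_v\prod_j(1-q_j)$. The last two displays give $Z(F,B)=R\,\bigl(Z(F,A)-Z(F,B)\bigr)$. Since $\lambda_v$ is admissible,
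$$
Z(F,B)=\frac{R}{1+R}\,Z(F,A)\in S\cdot Z(F,A).
$$
This proves (2). ∎

**Proof of Theorem A.** The open disk $S=\{q:|q|<1/d\}$ is closed under multiplication, contains $0$ and does not contain $1$. If $|\lambda|\le\lambda_s$ and $q_1,\dots,q_d\in S$, then
$$
|R|<\lambda_s\Bigl(1+\frac1d\Bigr)^d=\frac1{d+1},
\qquad\text{so}\qquad
\Bigl|\frac R{1+R}\Bigr|\le\frac{|R|}{1-|R|}<\frac1d .
$$
Thus $\lambda$ is admissible, and Lemma 1 applies. ∎

## 3. Proof of Theorem B

Let $d\ge2$. For $0<\alpha<\pi/2$, put $c=\cos\alpha$ and define the Stolz region
$$
S_\alpha=\{q\in\mathbb C:\ |q|+c\,|1-q|<1\}.
$$
It contains $0$ and does not contain $1$. It is closed under multiplication, since for $p,q\in S_\alpha$,
$$
c|1-pq|\le c|1-p|+|p|\,c|1-q|<1-|p|+|p|(1-|q|)=1-|pq| .
$$
So Lemma 1 applies to $S_\alpha$, and it remains to find admissible values of $\lambda$.

**Step 1: polar coordinates.** For real $t$, put
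$$
g_\alpha(t)=\frac{2(\cos\alpha t-\cos\alpha)}{\sin^2\alpha}.
$$

Let $q\in S_\alpha$, and write $1-q=re^{i\alpha t}$ with $r>0$ and $|\alpha t|\le\pi$. Squaring $|q|<1-cr$ gives
$$
1-2r\cos\alpha t+r^2<1-2cr+c^2r^2 .
$$
This rearranges to
$$
0<r<g_\alpha(t),\qquad\text{and in particular }|t|<1.\tag{3}
$$

Next let $R=\rho e^{i\alpha\tau}$ with $\rho\ge0$ and $\tau\in\mathbb R$. The conditions $R\ne-1$ and $R/(1+R)\in S_\alpha$ together say that $\rho+c<|1+R|$. Squaring turns this into
$$
\rho^2+2c\rho+c^2<1+2\rho\cos\alpha\tau+\rho^2,
$$
which is equivalent to
$$
-\rho\,g_\alpha(\tau)<1.\tag{4}
$$

Now take $\lambda=|\lambda|e^{i\alpha t_0}$ and $q_1,\dots,q_d\in S_\alpha$, and write $1-q_j=r_je^{i\alpha t_j}$ as in (3). Then $R=\lambda\prod_j(1-q_j)$ has $\rho=|\lambda|\prod_jr_j$ and $\tau=t_0+t_1+\dots+t_d$. If $g_\alpha(\tau)\ge0$, then (4) holds trivially. Otherwise we bound each $r_j$ by (3). It follows that $\lambda$ is admissible for $S_\alpha$ whenever
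$$
-|\lambda|\;g_\alpha(t_0+t_1+\dots+t_d)\prod_{j=1}^dg_\alpha(t_j)<1
\qquad\text{for all }t_1,\dots,t_d\in[-1,1].\tag{5}
$$

**Step 2: AM–GM.** For $t_1,\dots,t_d\in[-1,1]$ with sum $T$, we claim that
$$
(T^2-1)\prod_{j=1}^d(1-t_j^2)\le\frac{(d-1)^{d+1}}{d^d}=\frac1{\lambda_c}.\tag{6}
$$
We may assume $T^2>1$. By Cauchy–Schwarz, $T^2\le d\sum_jt_j^2$. Hence the $d+1$ nonnegative numbers
$$
T^2-1,\quad d(1-t_1^2),\quad\dots,\quad d(1-t_d^2)
$$
have sum at most $d^2-1$, and so mean at most $d-1$. By AM–GM their product is at most $(d-1)^{d+1}$, which is (6).

**Step 3: small $\alpha$.** Fix $0<L<\lambda_c$. As $\alpha\to0$, we have $g_\alpha(t)\to1-t^2$ uniformly for $t$ in any bounded interval. Therefore, uniformly over $|\lambda|\le L$, $|t_0|\le\alpha$ and $t_1,\dots,t_d\in[-1,1]$, the left side of (5) equals
$$
|\lambda|\,(T^2-1)\prod_{j=1}^d(1-t_j^2)+o(1)\ \le\ \frac L{\lambda_c}+o(1).
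$$
This is less than $1$ for a sufficiently small $\alpha=\alpha(L,d)$. For that $\alpha$, every point of the open sector
$$
U_L=\{\lambda:\ 0<|\lambda|<L,\ |\arg\lambda|<\alpha^2\}
$$
is admissible for $S_\alpha$. By Lemma 1, $Z_H$ has no zero in $U_L$ for any $H$ of maximum degree at most $\Delta$.

Let $U$ be the union of the sectors $U_L$, for $0<L<\lambda_c$, and the disk $\{|\lambda|<\lambda_s\}$ from Theorem A. Then $U$ is open, contains $[0,\lambda_c)$, depends only on $\Delta$, and contains no zero of any such $Z_H$. ∎

## 4. Explicit constants: proof of Theorem C

We verify (5) without passing to a limit. Put $\eta=\delta/6$, and choose $\alpha\in(0,\pi/2)$ with $\sin^2(\alpha/2)=\eta/d$. The half-angle formulas give
$$
g_\alpha(t)=\frac{1-s(t)^2}{1-\eta/d},
\qquad\text{where}\quad s(t)=\frac{|\sin(\alpha t/2)|}{\sin(\alpha/2)} .
$$

Let $\lambda=|\lambda|e^{i\alpha t_0}$ with $|\lambda|\le(1-6\eta)\lambda_c$ and $|\alpha t_0|\le\delta^{3/2}/8$, and let $t_1,\dots,t_d\in[-1,1]$. Write $s_j=s(t_j)$ and $\sigma=s(t_0+\dots+t_d)$. Then $s_1,\dots,s_d\le1$. Also $s_0\le\eta\sqrt d$, because $\delta^{3/2}/8\le2\eta^{3/2}$.

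If $\sigma\le1$, the left side of (5) is at most $0$. So assume $\sigma>1$. Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, we have $\sigma\le s_0+s_1+\dots+s_d$. By Cauchy–Schwarz,
$$
\sigma^2\le\frac{s_0^2}{\eta}+\frac{(s_1+\dots+s_d)^2}{1-\eta}
\le d\eta+\frac d{1-\eta}\sum_{j=1}^ds_j^2 .
$$
Hence the $d+1$ nonnegative numbers
$$
(1-\eta)(\sigma^2-1),\quad d(1-s_1^2),\quad\dots,\quad d(1-s_d^2)
$$
have sum at most $d^2-1+(d+1)\eta$, and so mean at most $d-1+\eta$. By AM–GM, the left side of (5) is at most
$$
\frac{|\lambda|}{\lambda_c}\cdot
\frac{\bigl(1+\frac\eta{d-1}\bigr)^{d+1}}{(1-\eta)\bigl(1-\frac\eta d\bigr)^{d+1}} .\tag{7}
$$

Since $d\ge2$, Bernoulli's inequality gives
$$
\Bigl(1-\frac\eta d\Bigr)^{d+1}\ge1-\tfrac32\eta,
\qquad
\Bigl(1+\frac\eta{d-1}\Bigr)^{-(d+1)}\ge1-3\eta .
$$
So (7) is at most
$$
\frac{1-6\eta}{(1-\eta)(1-\frac32\eta)(1-3\eta)}\le\frac{1-6\eta}{1-\frac{11}2\eta}<1 .
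$$
Thus every $\lambda_v$ in Theorem C is admissible for the same set $S_\alpha$, and Lemma 1 completes the proof. ∎

In particular, in Theorem B one may take
$$
U=\{|\lambda|<\lambda_s\}\ \cup\ \Bigl\{0<|\lambda|<\lambda_c,\ \ |\arg\lambda|<\tfrac18\bigl(1-|\lambda|/\lambda_c\bigr)^{3/2}\Bigr\}.
$$
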